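\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1.10in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Jp}{\mathcal J_p}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname*{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of gradient regularity]
{A short proof of gradient H\"older regularity for the singular
fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$, $1<p<2$, $0<s<1$, and $sp>p-1$. C.~Zhang recently showed
that globally bounded weak solutions of $(-\Delta_p)^su=0$ have locally
H\"older continuous gradients. We give a short proof of this theorem.
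From the theory of the equation we use only the local Lipschitz estimate
and the fact that weak solutions are viscosity solutions.

The proof rests on one estimate at a pair of contact points, obtained by
a change of variables that is conformal at the origin. This estimate
gives both a Lipschitz bound for the difference between a solution and an
affine function, independent of the slope, and a Liouville theorem for
globally Lipschitz solutions. A single blow-up then proves the theorem.
No energy estimate is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}
\label{sec:introduction}

Fix $n\ge2$, $1<p<2$, and $0<s<1$, and write $\Jp(t)=|t|^{p-2}t$.
This paper concerns the equation
\begin{equation}\label{eq:equation}
(-\Delta_p)^su(x):=\operatorname{P.V.}\int_{\R^n}
\frac{\Jp(u(x)-u(y))}{|x-y|^{n+sp}}\dd y=0
\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open. By a weak solution in $\Omega$ we mean
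a measurable function $u$ on $\R^n$ such that
\[
u\in W^{s,p}_{\rm loc}(\Omega),\qquad
\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\dd y<\infty,
\]
and
\[
\iint_{\R^n\times\R^n}
\frac{\Jp(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\dd x\dd y=0
\qquad\bigl(\varphi\in C_c^\infty(\Omega)\bigr).
\]

H\"older estimates for \eqref{eq:equation} go back to \cite{DKP}, and
explicit exponents were found in \cite{BLS,GL}. Weak and viscosity
solutions were shown to coincide in \cite{KKL}. This made the Ishii--Lions
method \cite{IL} available, and it was used in \cite{BT} to prove local
Lipschitz continuity when $sp>p-1$. H\"older continuity of the gradient
was obtained in \cite{GJS} for $2\le p<2/(1-s)$. Extensions to
inhomogeneous and parabolic equations, also in the superquadratic range,
appear in \cite{GJ,LZ,GJSparabolic}.

For $p<2$ the function $\Jp$ is only H\"older continuous, and the kernel
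of the linearized equation is infinite wherever $u(x)=u(y)$. This
difficulty was overcome by Zhang \cite[Theorem~1.1]{Zhang}, who proved the
theorem below. For a scalar or vector valued function $F$ we write
\[
\osc_EF:=\operatorname*{ess\,sup}_{x,y\in E}|F(x)-F(y)|.
\]

\begin{theorem}[Zhang]\label{thm:main}
Let $n\ge2$, $1<p<2$, $0<s<1$, and $sp>p-1$. There are
$\alpha_0=\alpha_0(n,p,s)\in(0,1)$ and $C=C(n,p,s)\ge1$ with the following
property. If $x_0\in\R^n$, $R>0$, and $u\in L^\infty(\R^n)$ is a weak
solution of \eqref{eq:equation} in $B_{4R}(x_0)$, then
$u\in C^{1,\alpha_0}(B_R(x_0))$ and
\begin{equation}\label{eq:main}
\|\nabla u\|_{L^\infty(B_R(x_0))}
+R^{\alpha_0}[\nabla u]_{C^{\alpha_0}(B_R(x_0))}
\le\frac CR\osc_{\R^n}u.
\end{equation}
\end{theorem}

To our knowledge, \cite{Zhang} contains the only earlier proof. It
approximates $u$ by affine functions and separates large from bounded
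normalized slopes. Large slopes are treated with shifted energies,
De Giorgi iterations, and a gluing argument for the convergence of the
energies. Bounded slopes are treated with a Liouville theorem, whose proof
uses recurrent blow-downs, a weak Harnack inequality for the linearized
equation, and the rigidity of solutions that attain their Lipschitz
constant (since extended in \cite{LW}). The two cases are joined by an
iteration that keeps track of energies and tails.

Our purpose is to give a much simpler proof. We keep from \cite{Zhang} the
distinction between the two kinds of slopes, the limiting linear operator,
and the statement of the Liouville theorem. We use none of the tools just
listed and no result of that paper. Apart from
Theorems~\ref{thm:lipschitz} and~\ref{thm:viscosity} below, which are also
among the starting points of \cite{Zhang}, the argument is self-contained.

The main idea is the following. Suppose that $u(x)-u(y)-\phi(x,y)$ has a
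maximum at $(\bar x,\bar y)$, and put
\[
f(z)=u(\bar x+z)-u(\bar x),\qquad g(z)=u(\bar y+z)-u(\bar y).
\]
If $\phi$ depends only on $x-y$, then $f\le g$, and the equations at
$\bar x$ and $\bar y$ can be compared. A localization term of size $\eps$
in $\phi$ spoils this inequality by an error of size $\eps$, which $\Jp$
may enlarge to $\eps^{p-1}$. We restore the inequality by moving the
second point: we construct a map $T$ close to the identity with
$f\le g\circ T$. After a change of variables, the error falls on the
kernel $|z|^{-n-sp}$, where it is linear in $\eps$. Moreover, $DT(0)$ can
be taken to be a multiple of a rotation. Such a map only multiplies the
kernel by a constant, and the remaining error is integrable at the origin.
The result is Lemma~\ref{lem:coupling}.

We apply this lemma twice. With a concave modulus of continuity, it shows
that a solution that is $\eps$-close to an affine function is
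$C\eps$-close to it in the Lipschitz seminorm, whatever the slope
(Proposition~\ref{prop:slope}). With a quadratic penalty, it shows that
the gradient of a globally Lipschitz solution is almost constant in mean
on all balls centered at a point where its length is almost maximal
(Lemma~\ref{lem:maximal}). These two facts give the Liouville theorem at
once, and Theorem~\ref{thm:main} follows by blow-up.

Several ideas come from other work. The combination of compactness with an
Ishii--Lions estimate that is uniform in the slope is due to Imbert and
Silvestre \cite{IS}. For $p\ge2$, the paper \cite{GJS} applies the
Ishii--Lions method to $u-e\cdot x$, and proves a counterpart of
Lemma~\ref{lem:maximal} by De Giorgi iteration. The use of a rotation and
a dilation to cancel a first order error is modeled on Caffarelli's
suprema over balls of variable radius \cite{Caffarelli}. Couplings of
L\'evy measures enter the doubling of variables in \cite{GMS}, and changes
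of variables in the kernel of $(-\Delta_p)^s$ are used for barriers in
\cite{IMS}. Extracting an integral bound from one contact point is the
method of \cite{Silvestre}, and the blow-up follows \cite{Serra,RS}.

Section~\ref{sec:preliminaries} states the two known results and proves
the coupling estimate. The Lipschitz estimate independent of the slope is
in Section~\ref{sec:slope}, and the Liouville theorems are in
Section~\ref{sec:liouville}. Section~\ref{sec:decay} contains the blow-up
and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries and a coupling estimate}
\label{sec:preliminaries}

From now on, $n,p,s$ are as in Theorem~\ref{thm:main}. After fixing the
notation, we compare the equation at two points where a solution is
touched from opposite sides.

\subsection{Notation and known results}

The positive constants $c,C$ depend only on $n,p,s$ unless we say
otherwise. Matrices carry the operator norm. We set
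\[
\gamma:=sp-p+1\in(0,1),\qquad \beta:=\frac\gamma2,\qquad
d\mu(z):=\frac{dz}{|z|^{n+sp}},
\]
and
\[
\delta_zu(x):=u(x+z)-u(x),\qquad
\hat z:=\frac z{\max\{1,|z|\}},\qquad
\rho(z):=|z|(1+|z|)^\beta.
\]
The weak formulation then reads
\begin{equation}\label{eq:weak}
\iint\Jp(\delta_zu(x))\,\delta_z\varphi(x)\dd x\dd\mu(z)=0.
\end{equation}
It is invariant under rigid motions and dilations of $\R^n$, and under
adding a constant to $u$ or multiplying $u$ by a constant.

We need two inequalities for $\Jp$:
\begin{align}
\Jp(a)-\Jp(b)&\ge(p-1)r^{p-2}(a-b)&&(-r\le b\le a\le r),
\label{eq:J-lower}\\
|\Jp(a+b)-\Jp(a)|&\le C|a|^{p-2}|b|&&(a\ne0).
\label{eq:J-upper}
\end{align}
The first follows from $\Jp'(t)=(p-1)|t|^{p-2}$. The second reduces by
homogeneity to the boundedness of $(\Jp(1+b)-1)/b$. For a unit vector $e$,
let
\[
K_e(z):=\frac{|e\cdot z|^{p-2}}{|z|^{n+sp}}\ge\frac1{|z|^{n+1+\gamma}}.
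\]
This kernel is homogeneous of degree $-n-1-\gamma$, and it is integrable
on the unit sphere because $p>1$. Since $\beta<\gamma<1$, polar
coordinates give
\begin{equation}\label{eq:integrable}
\int_{\R^n}K_e(z)\rho(z)|\hat z|\dd z\le C.
\end{equation}
Also, $\rho(z)\ge|e\cdot z|$ implies
\begin{equation}\label{eq:flux}
\rho(z)^{p-1}|z|^{-n-sp}\le K_e(z)\rho(z).
\end{equation}

The first known result is the Lipschitz estimate of Biswas and Topp.

\begin{theorem}[{\cite[Theorems~1.1 and~2.1, Proposition~1.5]{BT}}]
\label{thm:lipschitz}
A weak solution $u$ in $\Omega$ is locally Lipschitz in $\Omega$. If
$\overline B_2\subset\Omega$, then
\[
\Lip(u;B_1)\le C\|u\|_{L^\infty(B_2)}
+C\Bigl(\int_{\R^n\setminus B_2}|u|^{p-1}\dd\mu\Bigr)^{1/(p-1)}.
\]
\end{theorem}

We always choose a representative that is continuous in $\Omega$ and
satisfies any assumed pointwise bound everywhere. Since
$(1+\beta)(p-1)<sp$, scaling and covering show that a weak solution in
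$B_{2R}$ satisfies
\begin{equation}\label{eq:lipschitz}
\Lip(u;B_R)\le C(n,p,s,R)\sup_{x\in\R^n}\frac{|u(x)|}{(1+|x|)^{1+\beta}}.
\end{equation}
We use this only for $R=1$ and $R=5$.

The second known result is the viscosity property, which we need only for
test functions with nonzero gradient.

\begin{theorem}[{\cite[Theorem~1.2 and Definition~3]{KKL}}]
\label{thm:viscosity}
Let $u$ be a weak solution in $\Omega$ and let $B_r(x_0)\Subset\Omega$.
Suppose that $\phi\in C^2(B_r(x_0))$ satisfies $\phi\ge u$ in $B_r(x_0)$,
$\phi(x_0)=u(x_0)$, and $\nabla\phi(x_0)\ne0$. Let $\phi_r$ equal $\phi$
in $B_r(x_0)$ and $u$ elsewhere. Then $(-\Delta_p)^s\phi_r(x_0)\le0$.
\end{theorem}

\subsection{A coupling estimate at two contact points}

Let $a,b\in\R^n\setminus\{0\}$. There is a matrix $A$, equal to
$\kappa:=|a|/|b|$ times a rotation, such that
\begin{equation}\label{eq:A}
b\cdot Az=a\cdot z\quad(z\in\R^n),\qquad |A-I|=\frac{|a-b|}{|b|}.
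\end{equation}
Indeed, identify a two-dimensional subspace containing $a$ and $b$ with
$\mathbb C$. Let the transpose of $A$ act on it as multiplication by
$a/b$, and on its orthogonal complement as multiplication by $\kappa$.
Given also $\nu\in\R^n$, we define
\begin{equation}\label{eq:T}
T(z):=z+(A-I)\hat z+|\hat z|^2\nu,\qquad\lambda:=|A-I|+|\nu|.
\end{equation}
Thus $T(z)=Az+|z|^2\nu$ in $B_1$, and $|T(z)-z|\le\lambda|\hat z|$ in
$\R^n$.

\begin{lemma}\label{lem:coupling}
Let $u$ be a weak solution in $\Omega$, let $\bar x,\bar y\in\Omega$, and
put $f(z):=\delta_zu(\bar x)$ and $g(z):=\delta_zu(\bar y)$. Assume that
$|f|,|g|\le M\rho$ in $\R^n$ and that, for some $a,b\ne0$,
\begin{equation}\label{eq:contact}
f(z)\le a\cdot z+O(|z|^2),\qquad g(z)\ge b\cdot z-O(|z|^2)\qquad(z\to0).
\end{equation}
Let $T$ and $\lambda$ be given by \eqref{eq:T}, with $\lambda\le1/4$. If
$G:=g\circ T-f$ is nonnegative in $B_1$, then
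\begin{equation}\label{eq:coupling}
\int_{B_1}\frac{G(z)}{|z|^{n+1+\gamma}}\dd z
\le C\lambda
+C\int_{\R^n\setminus B_1}\bigl(\Jp(f)-\Jp(g\circ T)\bigr)_+\dd\mu,
\end{equation}
where $C=C(n,p,s,M)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:viscosity} at $\bar x$ with
$\phi(\bar x+z)=u(\bar x)+a\cdot z+N|z|^2$, where $N$ is large and $r$ is
small. Since $\Jp(a\cdot z)$ is odd, \eqref{eq:J-upper} gives
\[
\Bigl|\operatorname{P.V.}\int_{B_r}\Jp(a\cdot z+N|z|^2)\dd\mu\Bigr|
\le CN\int_{B_r}|a\cdot z|^{p-2}|z|^2\dd\mu\longrightarrow0
\qquad(r\to0).
\]
The same argument applies to $-u$ at $\bar y$. Hence
\begin{equation}\label{eq:two-inequalities}
\liminf_{r\to0}\int_{\R^n\setminus B_r}\Jp(f)\dd\mu\ge0,\qquad
\limsup_{r\to0}\int_{\R^n\setminus B_r}\Jp(g)\dd\mu\le0.
\end{equation}

We change variables in the second integral. The map $z\mapsto\hat z$ is
$1$-Lipschitz, so $T-I$ has Lipschitz constant at most $2\lambda\le1/2$.
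Therefore $T$ is a bi-Lipschitz bijection of $\R^n$, and
\begin{equation}\label{eq:change}
\kappa^{sp}\int_{\R^n\setminus T(B_r)}\Jp(g)\dd\mu
=\int_{\R^n\setminus B_r}\Jp(g\circ T)\,w\dd\mu,
\end{equation}
where
\[
w(z):=\kappa^{sp}|\det DT(z)|\Bigl(\frac{|z|}{|T(z)|}\Bigr)^{n+sp}.
\]
For small $r$, the homeomorphism $T$ fixes $0$ and maps $\partial B_r$
into the shell $S_r:=\{\kappa r-r^2\le|z|\le\kappa r+r^2\}$. Thus $T(B_r)$
and $B_{\kappa r}$ differ by a subset of $S_r$. Since
$\int_{S_r}|g|^{p-1}\dd\mu\le Cr^{p-sp}\to0$, it follows from
\eqref{eq:two-inequalities} that the upper limit of \eqref{eq:change} as
$r\to0$ is nonpositive.

We next estimate $w$. Since $|\kappa-1|\le\lambda$, we have
$w=1+O(\lambda)$ almost everywhere. In $B_1$, the fact that $A/\kappa$ is
a rotation gives
\[
|\det DT(z)|=\kappa^n\bigl(1+O(\lambda|z|)\bigr),\qquad
|T(z)|=\kappa|z|\bigl(1+O(\lambda|z|)\bigr),
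\]
and the powers of $\kappa$ in $w$ cancel. Hence
$|w-1|\le C\lambda|\hat z|$ almost everywhere in $\R^n$. As
$|g\circ T|\le C\rho$, \eqref{eq:integrable} and \eqref{eq:flux} yield
\[
\int_{\R^n}|\Jp(g\circ T)|\,|w-1|\dd\mu\le C\lambda.
\]
Together with the first inequality in \eqref{eq:two-inequalities}, this
proves
\[
\limsup_{r\to0}\int_{\R^n\setminus B_r}
\bigl(\Jp(g\circ T)-\Jp(f)\bigr)\dd\mu\le C\lambda.
\]
In $B_1$ we have $-C|z|\le f\le g\circ T\le C|z|$. By \eqref{eq:J-lower},
the integrand is at least $c|z|^{p-2}G(z)\ge0$ there. Monotone convergence
now gives \eqref{eq:coupling}.
\end{proof}

\section{A Lipschitz estimate independent of the slope}
\label{sec:slope}

Our first application of Lemma~\ref{lem:coupling} shows that
\eqref{eq:lipschitz} remains true after an arbitrary affine function is
subtracted from the solution.

\begin{proposition}\label{prop:slope}
Let $u$ be a weak solution in $B_{10}$, and let $\ell$ be affine. If
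\[
|u(x)-\ell(x)|\le\eps(1+|x|)^{1+\beta}\qquad(x\in\R^n),
\]
then $\Lip(u-\ell;B_1)\le C\eps$, where $C$ depends only on $n,p,s$.
\end{proposition}

\begin{proof}
We may assume that $\eps>0$ and $\ell(x)=q\cdot x$. Put $v:=u-\ell$. We
shall choose a large $L\ge120$ and then a small $\eps_0\le1/(2L)$, both
depending only on $n,p,s$. The constants below do not depend on $L$ or
$\eps_0$. By \eqref{eq:lipschitz},
\begin{equation}\label{eq:rough}
\Lip(u;B_5)+\Lip(v;B_5)\le C(|q|+\eps).
\end{equation}
This settles the case $\eps\ge\eps_0|q|$. In the remaining case we divide
$u$ by $|q|$, so that $|q|=1$, $\eps<\eps_0$, and the left side of
\eqref{eq:rough} is at most $C$.

\emph{Step 1: doubling the variables.}
Let $\omega(r):=r/(1+r^\gamma)$. Its derivative is
$(1-\gamma)(1+r^\gamma)^{-1}+\gamma(1+r^\gamma)^{-2}$, so $\omega$ is
concave and $0<\omega'\le1$. Moreover,
\begin{equation}\label{eq:concavity}
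2\omega(h)-\omega(2h)
=\frac{2(2^\gamma-1)h^{1+\gamma}}{(1+h^\gamma)(1+(2h)^\gamma)}
\ge ch^{1+\gamma}\qquad(0<h\le1).
\end{equation}
Fix $x_0\in B_1$ and define
\[
\Phi(x,y):=v(x)-v(y)-L\eps\,\omega(|x-y|)-30\eps|x-x_0|^2
\qquad(x,y\in\overline B_5).
\]
It suffices to prove that $\Phi\le0$, since then
$v(x_0)-v(y)\le L\eps|x_0-y|$ for all $x_0,y\in B_1$.

Suppose that $m:=\max\Phi=\Phi(\bar x,\bar y)>0$. Set
\[
\tau:=\bar x-\bar y,\qquad h:=|\tau|>0,\qquad d:=|\bar x-x_0|.
\]
Since $|v|\le6^{3/2}\eps<15\eps$ in $\overline B_5$, we have
$L\omega(h)+30d^2<30$. Thus $d<1$ and $h<1/2$, so $\bar x\in B_2$ and
$\bar y\in B_3$. By \eqref{eq:rough},
\begin{equation}\label{eq:d}
30\eps d^2\le v(\bar x)-v(\bar y)\le Ch.
\end{equation}
Let
\[
H(\xi):=q\cdot\xi+L\eps\,\omega(|\xi|),\qquad
b:=\nabla H(\tau),\qquad a:=b+60\eps(\bar x-x_0).
\]
As $L\eps\le1/2$, we have $|b|\ge1/2$ and $|a|\ge1/4$. With $f,g$ as in
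Lemma~\ref{lem:coupling}, the inequality $\Phi(\bar x+z,\bar y+z')\le m$
becomes
\begin{equation}\label{eq:max-1}
f(z)-g(z')\le H(\tau+z-z')-H(\tau)+(a-b)\cdot z+30\eps|z|^2
\qquad(z,z'\in B_2).
\end{equation}
Taking $z'=0$ or $z=0$ gives \eqref{eq:contact}. By \eqref{eq:rough} and
the growth of $v$, we also have $|f|,|g|\le C\rho$.

\emph{Step 2: an upper bound for $G$.}
The function $H$ satisfies
\begin{equation}\label{eq:H}
H(\xi-kq)\le H(\xi)-\frac k2,\qquad
H(\tau+\xi)\le H(\tau)+b\cdot\xi+\frac{|\xi|^2}h
\qquad(\xi\in\R^n,\ k\ge0).
\end{equation}
The first inequality holds because $0\le L\eps\omega'\le1/2$. The second
follows from the same bound, the concavity of $\omega$, and
$|\tau+\xi|\le h+\tau\cdot\xi/h+|\xi|^2/(2h)$.

By \eqref{eq:A} and \eqref{eq:d},
\[
|A-I|\le120\eps d,\qquad |A-I|^2\le C_1\eps h,
\]
where $C_1=C_1(n,p,s)$. Choose $\nu:=2(C_1+30)\eps q$ in \eqref{eq:T}.
Then $\lambda\le C\eps$, which is at most $1/4$ if $\eps_0$ is small. For
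$z\in B_1$, \eqref{eq:H} and \eqref{eq:A} give
\begin{align*}
H(\tau+z-T(z))&\le H(\tau+z-Az)-(C_1+30)\eps|z|^2\\
&\le H(\tau)+(b-a)\cdot z-30\eps|z|^2.
\end{align*}
Taking $z'=T(z)$ in \eqref{eq:max-1}, we conclude that
$G=g\circ T-f\ge0$ in $B_1$.

For $|z|\ge1$, both $f(z)$ and $g(T(z))$ differ from $q\cdot z$ by at most
$C\eps\rho(z)$. By \eqref{eq:J-upper} and \eqref{eq:integrable}, the last
integral in \eqref{eq:coupling} is therefore at most $C\eps$. Since
$2h<1$, Lemma~\ref{lem:coupling} yields
\begin{equation}\label{eq:G-upper}
\int_{B_{2h}}G\dd z\le C\eps h^{n+1+\gamma}.
\end{equation}

\emph{Step 3: a lower bound for $G$.}
Let $z\in B_h$. Two consecutive increments by $\tau$ form an increment by
$2\tau$. Using $\Phi(\bar x,\bar y)=m$ and
$\Phi(\bar x+z,\bar x+z-2\tau)\le m$, we find
\begin{align*}
(g-f)(z)+(g-f)(z-\tau)
&=2\bigl[v(\bar x)-v(\bar y)\bigr]
-\bigl[v(\bar x+z)-v(\bar x+z-2\tau)\bigr]\\
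&\ge m+L\eps\bigl[2\omega(h)-\omega(2h)\bigr]
+30\eps\bigl[2d^2-(d+h)^2\bigr].
\end{align*}
Both $z$ and $z-\tau$ belong to $B_{2h}$. In that ball, \eqref{eq:rough}
gives
\[
|g\circ T-g|\le C\bigl(|A-I|h+|\nu|h^2\bigr)\le C\eps(dh+h^2).
\]
Hence, by \eqref{eq:concavity}, Young's inequality, and
$h^2\le h^{1+\gamma}$,
\[
G(z)+G(z-\tau)\ge cL\eps h^{1+\gamma}+\eps(30d^2-Cdh-Ch^2)
\ge(cL-C)\eps h^{1+\gamma}.
\]
Integrating over $z\in B_h$ and using \eqref{eq:G-upper}, we obtain
$cL\le C$. This is a contradiction when $L$ is large.
\end{proof}

\section{Liouville theorems for globally Lipschitz solutions}
\label{sec:liouville}

The blow-up in Section~\ref{sec:decay} produces a globally Lipschitz
solution either of \eqref{eq:equation} or of the linear equation with
kernel $K_e$. Here we show that it is affine in both cases.

\subsection{The nonlinear equation}

The next lemma is the second application of Lemma~\ref{lem:coupling}.

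\begin{lemma}\label{lem:maximal}
Let $u$ be a weak solution in $\R^n$ with $\Lip(u;\R^n)\le1$, and let
$0<\eta\le1/72$. If $u$ is differentiable at $x_0$ and
$|\nabla u(x_0)|^2>1-\eta$, then
\[
\inf_{q\in\R^n}\fint_{B_R(x_0)}|\nabla u-q|^2\dd x\le C\eta
\qquad\text{for every }R>0.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $u(x_0+4Rx)/(4R)$, we may assume that $x_0=0$ and
$R=1/4$. For $0<t<1$, define
\[
\Phi(x,y):=u(x)-u(y)-\frac{|x-y|^2}{2t}-\eta t\min\{|x|^2,1\}
\qquad(x,y\in\R^n).
\]
For small $t$,
\[
\Phi(0,-t\nabla u(0))=\frac t2|\nabla u(0)|^2+o(t)>\frac t2(1-\eta).
\]
On the other hand, the Lipschitz bound gives
\[
\Phi(x,y)\le\frac t2-\frac{(|x-y|-t)^2}{2t}-\eta t\min\{|x|^2,1\}.
\]
Thus $|x|^2\le1/2$ and $\bigl||x-y|-t\bigr|\le t/2$ wherever
$\Phi\ge t(1-\eta)/2$. It follows that $\Phi$ attains its maximum at a
point $(\bar x,\bar y)$ and that, with $b:=(\bar x-\bar y)/t$,
\begin{equation}\label{eq:location}
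|\bar x|<\frac34,\qquad\frac12\le|b|\le\frac32,\qquad
u(\bar x)-u(\bar y)\ge\frac t2\bigl(1+|b|^2-\eta\bigr).
\end{equation}

Put $a:=b+2\eta t\bar x\ne0$. Considering $|z|\le1$ and $|z|>1$
separately, we see that
\[
\min\{|\bar x+z|^2,1\}-|\bar x|^2\le2\bar x\cdot\hat z+3|\hat z|^2.
\]
With $f,g$ as in Lemma~\ref{lem:coupling}, maximality therefore gives
\begin{equation}\label{eq:max-2}
f(z)-g(z')\le b\cdot(z-z')+\frac{|z-z'|^2}{2t}
+(a-b)\cdot\hat z+3\eta t|\hat z|^2\qquad(z,z'\in\R^n).
\end{equation}
In particular, \eqref{eq:contact} holds. Choose $\nu:=4\eta t\,b/|b|^2$ in
\eqref{eq:T}. By \eqref{eq:A}, we have $\lambda\le12\eta t\le1/4$ and
\[
b\cdot(z-T(z))=-(a-b)\cdot\hat z-4\eta t|\hat z|^2,\qquad
\frac{|z-T(z)|^2}{2t}\le72\eta^2t|\hat z|^2\le\eta t|\hat z|^2.
\]
Taking $z'=T(z)$ in \eqref{eq:max-2}, we obtain $G=g\circ T-f\ge0$ in all
of $\R^n$. The last integral in \eqref{eq:coupling} thus vanishes, and
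Lemma~\ref{lem:coupling} with $M=1$ gives $\int_{B_1}G\dd z\le C\eta t$.

If $x\in B_{1/4}$, then $z:=x-\bar x\in B_1$, and
\[
u(\bar x)-u(\bar y)-\bigl[u(x)-u(x-tb)\bigr]=g(z)-f(z)\le G(z)+\lambda.
\]
We integrate in $x$, divide by $t$, and use \eqref{eq:location}:
\[
\int_{B_{1/4}}\Bigl(\frac{1+|b|^2}2-\frac{u(x)-u(x-tb)}t\Bigr)\dd x
\le C\eta.
\]
Let $t\to0$ along a sequence for which $b$ converges to a vector $q$. The
integrand is bounded and converges almost everywhere to
\[
\frac{1+|q|^2}2-q\cdot\nabla u\ge\frac12|\nabla u-q|^2,
\]
where we used $|\nabla u|\le1$. Dominated convergence completes the proof.
\end{proof}

We can now give a direct proof of Zhang's Liouville theorem
\cite[Theorem~4.11]{Zhang}.

\begin{theorem}\label{thm:liouville}
If $u$ is a weak solution of \eqref{eq:equation} in $\R^n$ and
$\Lip(u;\R^n)<\infty$, then $u$ is affine.
\end{theorem}

\begin{proof}
We may assume that $u(0)=0$ and $\|\nabla u\|_{L^\infty(\R^n)}=1$. For
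every small $\eta>0$ there is a point $x_0$ as in Lemma~\ref{lem:maximal},
and $B_R\subset B_{2R}(x_0)$ when $R\ge|x_0|$. Hence
\begin{equation}\label{eq:flat}
\lim_{R\to\infty}\ \inf_{q\in\R^n}\fint_{B_R}|\nabla u-q|^2\dd x=0.
\end{equation}
Choose $R_j\to\infty$ such that the solutions $u_j(x):=u(R_jx)/R_j$
converge locally uniformly to a function $\ell$. By \eqref{eq:flat} and
Poincar\'e's inequality, $\ell$ is affine on every ball centered at the
origin, and hence on $\R^n$. Since $|u_j(x)-\ell(x)|\le2|x|$,
\[
\eps_j:=\sup_{x\in\R^n}\frac{|u_j(x)-\ell(x)|}{(1+|x|)^{1+\beta}}
\longrightarrow0.
\]
Proposition~\ref{prop:slope}, applied to $u_j$, gives
$\|\nabla u-\nabla\ell\|_{L^\infty(B_{R_j})}\le C\eps_j\to0$.
\end{proof}

\subsection{The linear equation}

The next statement is a special case of \cite[Theorem~2.1]{RS}. The
pointwise lower bound on $K_e$ allows a short proof, which we include.

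\begin{lemma}\label{lem:linear}
Let $e$ be a unit vector. If $v$ is globally Lipschitz and
\begin{equation}\label{eq:linear}
\iint K_e(z)\,\delta_zv(x)\,\delta_z\varphi(x)\dd x\dd z=0
\qquad\bigl(\varphi\in C_c^\infty(\R^n)\bigr),
\end{equation}
then $v$ is affine.
\end{lemma}

\begin{proof}
It suffices to show that $w:=\partial_iv*\zeta$ is constant for every $i$
and every $\zeta\in C_c^\infty(\R^n)$. The function $w$ and all its
derivatives are bounded. Testing \eqref{eq:linear} with
$(\partial_i\zeta)(x-\cdot)$ gives
\[
\mathcal Lw(x):=\int_{\R^n}\bigl(w(x+z)+w(x-z)-2w(x)\bigr)K_e(z)\dd z=0.
\]
Fix a smooth $\psi:\R^n\to[0,1]$ that vanishes in $B_{1/2}$ and equals $1$
outside $B_1$. By \eqref{eq:integrable}, $|\mathcal L\psi|\le C$. Let
$\eta>0$. For all large $R$, the function $W:=w+\eta\psi(\cdot/R)$ has a
global minimum at some $\bar x\in B_R$, with $W(\bar x)<\inf w+\eta$. The
lower bound and the homogeneity of $K_e$ give
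\[
(2R)^{-n-1-\gamma}\int_{B_R}\bigl(W-W(\bar x)\bigr)\dd x
\le\mathcal LW(\bar x)\le C\eta R^{-1-\gamma}.
\]
Thus $\fint_{B_R}w\le\inf w+C\eta$ for large $R$, and so
$\fint_{B_R}w\to\inf w$ as $R\to\infty$. The same argument for $-w$ shows
that these averages tend to $\sup w$. Hence $w$ is constant.
\end{proof}

\section{Oscillation decay and proof of the main theorem}
\label{sec:decay}

We blow up at the first scale where the oscillation of the gradient fails
to decay. The limit is affine by Section~\ref{sec:liouville}, and
Proposition~\ref{prop:slope} shows that the gradients converge uniformly.

\begin{proposition}\label{prop:decay}
There are $\alpha_0\in(0,1)$ and $C$, depending only on $n,p,s$, such that
every weak solution $u$ in $B_2$ with $|u|\le1$ in $\R^n$ satisfies
\[
\osc_{B_r}\nabla u\le Cr^{\alpha_0}\qquad(0<r\le1).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:lipschitz}, every such solution satisfies $|\nabla u|\le C$
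almost everywhere in $B_1$. Suppose that the proposition is false. Then,
for each $j\ge2$, there are a solution $u_j$ as in the statement and a
radius $r\in\{1,\frac12,\frac14,\dots\}$ with
$\osc_{B_r}\nabla u_j>jr^{1/j}$. Let $r_j$ be the largest such radius, and
put $\theta_j:=\osc_{B_{r_j}}\nabla u_j$. Since
$jr_j^{1/j}<\theta_j\le C$, we have $r_j\to0$. The choice of $r_j$ gives
\begin{equation}\label{eq:first-scale}
\osc_{B_r}\nabla u_j\le\Bigl(\frac r{r_j}\Bigr)^{1/j}\theta_j
\qquad\text{for dyadic }r\in[r_j,1].
\end{equation}

\emph{Step 1: rescaling.}
Let $q_j:=\fint_{B_{r_j}}\nabla u_j\dd x$, so that $|q_j|\le C$. After
rotating each $u_j$, we may write $q_j=\theta_jN_je$, where $N_j\ge0$ and
$e$ is a fixed unit vector. Define
\[
U_j(x):=\frac{u_j(r_jx)-u_j(0)}{r_j\theta_j},\qquad
v_j(x):=U_j(x)-N_je\cdot x.
\]
Then $U_j$ is a weak solution in $B_{2/r_j}$, $v_j(0)=0$, and $\nabla v_j$
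has mean zero on $B_1$. By \eqref{eq:first-scale},
\begin{equation}\label{eq:gradient-growth}
\osc_{B_1}\nabla v_j=1,\qquad
|\nabla v_j(x)|\le(2+2|x|)^{1/j}\quad\text{for a.e. }x\in B_{1/r_j}.
\end{equation}
For $|x|\ge1/r_j$, the bounds $|u_j|\le1$ and $\theta_j\ge r_j^{1/j}$ give
\[
|v_j(x)|\le\frac{2+Cr_j|x|}{r_j\theta_j}\le\frac{C|x|}{\theta_j}
\le C|x|^{1+1/j}.
\]
Combining this with \eqref{eq:gradient-growth}, we obtain
\begin{equation}\label{eq:growth}
|v_j(x)|\le C(1+|x|)^{1+1/j}\qquad(x\in\R^n).
\end{equation}
Along a subsequence, $N_j\to N\in[0,\infty]$ and $v_j\to v$ locally
uniformly in $\R^n$. By \eqref{eq:gradient-growth}, $\Lip(v;\R^n)\le1$.

\emph{Step 2: the limit is affine.}
Fix $\varphi\in C_c^\infty(\R^n)$. If $\delta_z\varphi(x)\ne0$, then $x$
or $x+z$ lies in the support of $\varphi$. For such pairs and all large
$j$, \eqref{eq:gradient-growth} and \eqref{eq:growth} give
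$|\delta_zv_j(x)|\le C_\varphi\rho(z)$. Moreover,
$\int|\delta_z\varphi|\dd x\le C_\varphi|\hat z|$, so
\eqref{eq:integrable} implies
\begin{equation}\label{eq:majorant}
\iint K_e(z)\rho(z)|\delta_z\varphi(x)|\dd x\dd z<\infty.
\end{equation}

Suppose that $N<\infty$. By \eqref{eq:flux} and \eqref{eq:majorant},
dominated convergence applies in the weak formulation \eqref{eq:weak} for
$U_j$. Hence $Ne\cdot x+v$ is a globally Lipschitz weak solution in
$\R^n$, and $v$ is affine by Theorem~\ref{thm:liouville}.

Suppose that $N=\infty$. We multiply \eqref{eq:weak} for $U_j$ by
$N_j^{2-p}$ and use $\int\delta_z\varphi\dd x=0$ to write
\[
\iint N_j\Bigl[\Jp\Bigl(e\cdot z+\frac{\delta_zv_j(x)}{N_j}\Bigr)
-\Jp(e\cdot z)\Bigr]\delta_z\varphi(x)\dd x\dd\mu(z)=0.
\]
When $e\cdot z\ne0$, the factor multiplying $\delta_z\varphi(x)$ converges
to $(p-1)|e\cdot z|^{p-2}\delta_zv(x)$. By \eqref{eq:J-upper}, it is
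bounded by $C|e\cdot z|^{p-2}|\delta_zv_j(x)|$. Thus \eqref{eq:majorant}
and dominated convergence give \eqref{eq:linear}, and $v$ is affine by
Lemma~\ref{lem:linear}.

\emph{Step 3: convergence of the gradients.}
By \eqref{eq:growth} and the local uniform convergence,
\[
\eps_j:=\sup_{x\in\R^n}\frac{|v_j(x)-v(x)|}{(1+|x|)^{1+\beta}}
\longrightarrow0.
\]
For large $j$, we apply Proposition~\ref{prop:slope} to $U_j$ and the
affine function $N_je\cdot x+v(x)$. Since $\nabla v$ is constant,
\[
1=\osc_{B_1}\nabla v_j\le2\Lip(v_j-v;B_1)\le C\eps_j\longrightarrow0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M:=\osc_{\R^n}u>0$. For each $x_1\in B_R(x_0)$, the
function
\[
x\longmapsto
\frac{u(x_1+Rx)-\operatorname*{ess\,inf}_{\R^n}u}{M}
\]
is a weak solution in $B_2$ with values in $[0,1]$. By
\eqref{eq:lipschitz} and Proposition~\ref{prop:decay},
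\[
\|\nabla u\|_{L^\infty(B_R(x_0))}\le\frac{CM}R,\qquad
\osc_{B_r(x_1)}\nabla u\le\frac{CM}R\Bigl(\frac rR\Bigr)^{\alpha_0}
\quad(0<r\le R).
\]
Let $x_1,x_2\in B_R(x_0)$ be distinct Lebesgue points of $\nabla u$. We
use the second bound with $r=2|x_1-x_2|$ if $|x_1-x_2|\le R/2$, and the
first bound otherwise. In both cases,
\[
|\nabla u(x_1)-\nabla u(x_2)|
\le\frac{CM}R\Bigl(\frac{|x_1-x_2|}R\Bigr)^{\alpha_0}.
\]
Thus $\nabla u$ has a H\"older continuous representative. Consequently
$u\in C^{1,\alpha_0}(B_R(x_0))$, and \eqref{eq:main} holds.
\end{proof}

\end{document}
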